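\documentclass{amsart}

\title[Integrable modules over $q$-boson algebras]{Integrable modules over generalized $q$-boson algebras without the extremal projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}

\begin{document}

\begin{abstract}
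We give a short, self-contained proof of Masuoka's theorem that the integrable modules over a generalized $q$-boson algebra form a category equivalent to that of vector spaces. An induction by subtraction of leading terms replaces the extremal projectors and Hopf modules of the earlier proofs.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A $q$-boson algebra is an analogue of a Weyl algebra in which Nichols algebras take the place of polynomial rings. Our purpose is to show that its integrable modules can be determined by the procedure that yields the Taylor expansion of a polynomial: read off the leading term, subtract it, and repeat.

Kashiwara stated in \cite[Remark 3.4.10]{K} that the integrable modules over the $q$-boson algebra of a symmetrizable Kac--Moody algebra are direct sums of copies of $U_q^-$. Nakashima \cite{N} proved this by constructing an extremal projector in a completion of the algebra. Masuoka \cite{M} attached a \emph{generalized $q$-boson algebra} $\B=R\otimes S$ to a pair of Nichols algebras $R$, $S$. When $R(1)$ and $S(1)$ are finite-dimensional and non-degenerately paired, his main theorem \cite[Theorem 3.13]{M} is an equivalence
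\[
\cO(\B)\approx\Vect ,
\]
where $\cO(\B)$ is the category of integrable modules and $\Vect$ that of vector spaces. His proof realizes $\B$ as a smash product by means of a skew pairing of bosonizations, identifies a completion of $\B$ with $\mathrm{End}(R)$, and builds the projector from the antipode of $R$. The shortest earlier argument that we know is Fang's \cite{F1}, written for the quantum groups of semisimple Lie algebras. Fang dualizes the action of $S$ into a coaction of $R$, checks the compatibility condition for a braided Hopf module, and applies the structure theorem for such modules, in whose proof the projector reappears.

All of these proofs use a perfect pairing between $R(n)$ and $S(n)$, together with its Hopf-theoretic properties. Our observation is that perfectness alone suffices. Let $(r_i)$, $(s_i)$ be dual bases of these two spaces. If a vector $m$ is killed by $S(n+1)$, then each $s_im$ is killed by $S(1)$, and
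\[
m-\sum_i r_is_im\quad\text{is killed by }S(n).
\]
Masuoka's theorem follows by induction on $n$; see Theorem \ref{main}. We prove it under exactly his hypotheses, over any field. No completion, projector, bosonization or Hopf module is needed, nor the antipode of $R$ or $S$. For one locally nilpotent operator this induction is classical; compare the Taylor lemma for a single skew derivation in \cite[Lemma 12]{F2}. Here it is applied to all of $S(n)$ at once, so that nothing has to be known about the relations among the generators. We have not found this proof of the theorem in the literature.

The same induction gives the infinite-rank theorem \cite[Theorem 4.4]{M}, for which Masuoka introduces a second completion; see Theorem \ref{infinite}.

Section 1 recalls the setting. In Section 2 we prove that the pairing is non-degenerate. This fact is well known, but we derive it directly from the defining relation of $\B$, so that the proof in Section 3 takes only definitions from \cite{M}. Section 4 treats infinite rank.

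\section{Preliminaries on Nichols algebras and $q$-boson algebras}

The ground field $k$ is arbitrary. Summation signs are omitted in Sweedler-type notation.

\subsection{}
Let $J$ be a Hopf algebra whose antipode $\cS$ has an inverse $\Sb$. For an object of the category ${}_J^J\YD$ of Yetter--Drinfeld modules, we write the action as $a\rhu u$ and the coaction as $u\mapsto u_{-1}\otimes u_0$. The braiding and its inverse are
\[
c(u\otimes t)=(u_{-1}\rhu t)\otimes u_0,\qquad
c^{-1}(t\otimes u)=u_0\otimes(\Sb(u_{-1})\rhu t).
\]
The \emph{Nichols algebra} \cite{AS} of $U\in{}_J^J\YD$ is the graded Hopf algebra $N=\bigoplus_{n\ge0}N(n)$ in ${}_J^J\YD$ such that $N(0)=k$, the space $N(1)=U$ generates $N$, and $U$ is the space of all primitive elements. Its coproduct $\Delta$ is multiplicative for the product
\[
(x\otimes u)(t\otimes y)=x(u_{-1}\rhu t)\otimes u_0y
\]
on $N\otimes N$. Let $\Delta_{i,j}:N(i+j)\to N(i)\otimes N(j)$ be the components of $\Delta$. Define
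\[
\delta:N\to U\otimes N,\qquad \delta(u)=u'\otimes u'',
\]
to be $\Delta_{1,n-1}$ on $N(n)$ for $n>0$, and zero on $N(0)$. The following is standard.

\begin{lemma}\label{inj}
The map $\delta$ is injective on $N(n)$ for every $n>0$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\delta(u)=u\otimes1$. Let $n>1$, and let $u\in N(n)$ satisfy $\delta(u)=0$. For $0<i<n$, coassociativity gives
\[
(\delta\otimes\id)\Delta_{i,n-i}(u)=(\id\otimes\Delta_{i-1,n-i})\delta(u)=0,
\]
so $\Delta_{i,n-i}(u)=0$ by induction. Thus $u$ is primitive of degree $n>1$, and $u=0$.
\end{proof}

\subsection{}\label{setting}
We recall the setting of \cite[Sections 2.2, 3.1]{M}. Let $J$, $K$ be Hopf algebras with bijective antipodes, and $\tau_0:J\otimes K\to k$ a skew pairing; of $\tau_0$ we use only that it is a bilinear form satisfying the identities below. Let $R$, $S$ be the Nichols algebras of $V\in{}_J^J\YD$, $W\in{}_K^K\YD$. Let $\tau_1:V\otimes W\to k$ be a non-degenerate form such that, for $a\in J$, $x\in K$, $v\in V$, $w\in W$,
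\begin{align}
\tau_1(a\rhu v,w)&=\tau_0(a,w_{-1})\,\tau_1(v,w_0),\label{t1}\\
\tau_1(v,x\rhu w)&=\tau_0(v_{-1},\cS(x))\,\tau_1(v_0,w).\label{t2}
\end{align}
By definition, the \emph{generalized $q$-boson algebra} $\B$ contains $R$ and $S$ as subalgebras, the multiplication $R\otimes S\to\B$ is bijective, and
\begin{equation}\label{rel}
wv=\tau_1(v,w)+\tau_0(v_{-1},w_{-1})\,v_0w_0\qquad(v\in V,\ w\in W).
\end{equation}

Since $V$ generates $R$ and $W$ generates $S$, we have
\[
\B=R\oplus\B W=S\oplus V\B .
\]
Hence $R=\B/\B W$ is a left $\B$-module, and $S=\B/V\B$ is a right $\B$-module. We denote these actions by $\lact$ and $\ract$. The first is the only action of $\B$ on $R$ in which $R$ acts by left multiplication and $W$ kills $1$, so it is the action used in \cite{M}.

\section{The pairing on Nichols algebras}

In this section $V$ and $W$ may have any dimension.

\subsection{}
We first compute the actions of the generators. Set
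\[
\bar\delta=c^{-1}\circ\delta:S\to S\otimes W,\qquad \bar\delta(s)=s^1\otimes s^2 .
\]

\begin{lemma}\label{der}
For $r\in R$, $s\in S$, $v\in V$, $w\in W$, we have
\[
w\lact r=\tau_1(r',w)\,r'',\qquad s\ract v=\tau_1(v,s^2)\,s^1 .
\]
In particular, these operators lower degrees by one.
\end{lemma}

\begin{proof}
For $r=1$ and $s=1$ all terms vanish. We proceed by induction on the degree. Multiplicativity of $\Delta$ gives
\begin{align*}
\delta(vr)&=v\otimes r+(v_{-1}\rhu r')\otimes v_0r'',\\
\bar\delta(sw)&=s\otimes w+s^1w_0\otimes(\Sb(w_{-1})\rhu s^2),
\end{align*}
the second line being $c^{-1}$ applied to $\delta(sw)=c(s\otimes w)+s'\otimes s''w$. By \eqref{rel}, the induction hypothesis, and then \eqref{t1} or \eqref{t2},
\begin{align*}
w\lact(vr)&=\tau_1(v,w)\,r+\tau_0(v_{-1},w_{-1})\,\tau_1(r',w_0)\,v_0r''\\
&=\tau_1(v,w)\,r+\tau_1(v_{-1}\rhu r',w)\,v_0r'',\\
(sw)\ract v&=\tau_1(v,w)\,s+\tau_0(v_{-1},w_{-1})\,\tau_1(v_0,s^2)\,s^1w_0\\
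&=\tau_1(v,w)\,s+\tau_1(v,\Sb(w_{-1})\rhu s^2)\,s^1w_0 .
\end{align*}
These are the asserted formulas for $vr$ and $sw$.
\end{proof}

\subsection{}
Let $r\in R(n)$ and $s\in S(n)$. By Lemma \ref{der}, both $s\lact r$ and $s\ract r$ are scalars. They are equal, since each is the component of $sr\in\B$ in $R(0)\otimes S(0)=k$. We set
\[
\langle r,s\rangle=s\lact r=s\ract r .
\]

\begin{proposition}\label{nondeg}
The pairing $\langle\ ,\ \rangle:R(n)\times S(n)\to k$ is non-degenerate on both sides, for every $n\geq0$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear. Let $n>0$ and $0\ne r\in R(n)$. Then $\delta(r)\ne0$ by Lemma \ref{inj}. As $\tau_1$ is non-degenerate, Lemma \ref{der} provides $w\in W$ with $0\ne w\lact r\in R(n-1)$. After $n$ such steps we obtain $s\in S(n)$ with $s\lact r\ne0$. Since $\bar\delta=c^{-1}\circ\delta$ is also injective in positive degrees, the same argument provides, for $0\ne s\in S(n)$, an element $r\in R(n)$ with $s\ract r\ne0$.
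\end{proof}

\begin{remark}
Detecting non-zero elements by skew derivations is a familiar method; see \cite[Section 3.4]{K} and \cite[Section 1.2]{L}. Our pairing is a form of the Harish-Chandra pairing studied by Bazlov and Berenstein \cite{BB}, who show that it is non-degenerate for braided Heisenberg doubles. The corresponding statement for the skew pairing is \cite[Proposition 2.6]{M}.
\end{remark}

\section{Integrable modules}

In this section $V$ and $W$ are finite-dimensional.

\subsection{}
The following notions are those of \cite[Definitions 3.8, 3.11]{M}.

\begin{definition}\label{int}
For a left $\B$-module $M$, put $M_0=\{m\in M\mid Wm=0\}$. We call $M$ \emph{integrable} if for every $m\in M$ we have $S(n)m=0$ for some $n$. The integrable modules and their $\B$-linear maps form the category $\cO(\B)$.
\end{definition}

For a vector space $X$, let $\B$ act on $R\otimes X$ through the first factor. This module is integrable, because $W$ lowers degrees.

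\begin{theorem}[{Masuoka \cite[Theorem 3.13]{M}}]\label{main}
For $M\in\cO(\B)$ and $X\in\Vect$, the natural maps
\begin{align*}
\kappa_M&:R\otimes M_0\to M,& r\otimes m&\mapsto rm,\\
\iota_X&:X\to(R\otimes X)_0,& x&\mapsto1\otimes x
\end{align*}
are isomorphisms in $\cO(\B)$ and $\Vect$, respectively. Thus $M\mapsto M_0$ and $X\mapsto R\otimes X$ are mutually quasi-inverse equivalences between $\cO(\B)$ and $\Vect$.
\end{theorem}

\begin{proof}
Since $\B W$ kills $M_0$, we have $\beta ru=(\beta\lact r)u$ for $\beta\in\B$, $r\in R$, $u\in M_0$. So $\kappa_M$ is $\B$-linear. For a given $n$, let $(r_i)$, $(s_i)$ be dual bases of $R(n)$, $S(n)$; they exist by Proposition \ref{nondeg}. Taking $\beta=s_j$, we get
\begin{equation}\label{key}
s_jr_iu=\delta_{ij}u,\qquad s_jR(l)u=0\qquad(u\in M_0,\ l<n).
\end{equation}

\emph{Injectivity of $\kappa_M$.} A non-zero $z\in R\otimes M_0$ has a non-zero component $\sum_ir_i\otimes u_i$ of highest degree $n$. By \eqref{key}, $s_j\kappa_M(z)=u_j$ for all $j$. Hence $\kappa_M(z)\ne0$.

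\emph{Surjectivity of $\kappa_M$.} We show by induction on $n$ that $S(n)m=0$ implies $m\in RM_0$. For $n=0$ we have $m=0$. Suppose that $S(n+1)m=0$. Then $s_im\in M_0$ for all $i$, so \eqref{key} gives
\begin{equation}\label{step}
s_j\Bigl(m-\sum_ir_is_im\Bigr)=s_jm-s_jm=0\qquad\text{for all }j.
\end{equation}
By induction $m-\sum_ir_i(s_im)$ lies in $RM_0$, and therefore so does $m$.

Finally, $\kappa_{R\otimes X}\circ(\id_R\otimes\iota_X)$ is the identity of $R\otimes X$. Since $\kappa_{R\otimes X}$ is bijective, so is $\id_R\otimes\iota_X$, and hence so is $\iota_X$.
\end{proof}

\subsection{}
Although the extremal projector was not used, the proof yields a formula for it.

\begin{remark}
Put $\theta_n=\sum_ir_is_i\in\B$, with dual bases in degree $n$ as above. If $M$ is integrable and $m\in M$ is killed by $S(n+1)$, then repeated use of \eqref{step} shows that
\[
(1-\theta_1)(1-\theta_2)\cdots(1-\theta_n)\,m
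\]
lies in $M_0$. It is congruent to $m$ modulo $VM$, and $M=M_0\oplus VM$ by Theorem \ref{main}. So the product $(1-\theta_1)(1-\theta_2)\cdots$ acts as the projection onto $M_0$ along $VM$. By \cite[Proposition 3.16]{M}, this is the action of the extremal projector.
\end{remark}

\section{Infinite rank and generalized Kac--Moody algebras}

\subsection{}\label{blocks}
Keep the setting of Subsection \ref{setting}. Instead of finite-dimensionality, assume that
\[
V=\bigoplus_{i\in I}V_i,\qquad W=\bigoplus_{i\in I}W_i,\qquad \tau_1(V_i,W_j)=0\quad(i\ne j),
\]
where $I$ is any set and the $V_i$, $W_i$ are finite-dimensional Yetter--Drinfeld submodules. For $\alpha$ in the free abelian group on $I$, let $|\alpha|$ be the sum of its coefficients. Let $R[\alpha]$ be the sum of the products $V_{i_1}\cdots V_{i_n}$ with $i_1+\dots+i_n=\alpha$, and define $S[\alpha]$ likewise. These spaces are finite-dimensional, and are zero if $\alpha$ has a negative coefficient.

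\begin{definition}\label{int2}
In this situation a left $\B$-module $M$ is \emph{integrable} if, for every $m\in M$, we have $S[\alpha]m=0$ for all but finitely many $\alpha$.
\end{definition}

Equivalently, for every $m$ there are $n>0$ and a finite set $F\subset I$ such that $W_{i_1}\cdots W_{i_t}m=0$ whenever $t\ge n$ or some $i_p\notin F$. This is the condition of \cite[Definition 4.2]{M}. For finite $I$ it agrees with Definition \ref{int}.

\begin{theorem}\label{infinite}
With $\cO(\B)$ defined by Definition \ref{int2}, all the assertions of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
By \eqref{rel} we have $W_jV_i\subset V_iW_j+\delta_{ij}k$, whence
\[
S[\beta]\lact R[\alpha]\subset R[\alpha-\beta].
\]
This shows that $R\otimes X$ is integrable, and that $\langle R[\alpha],S[\beta]\rangle=0$ if $|\alpha|=|\beta|$ and $\alpha\ne\beta$. By Proposition \ref{nondeg}, the finite-dimensional spaces $R[\alpha]$ and $S[\alpha]$ therefore have dual bases. Their unions over $|\alpha|=n$ are dual bases $(r_p)$, $(s_p)$ of $R(n)$, $S(n)$. Each vector $m$ of an integrable module is killed by $S(n)$ for large $n$, and for every $n$ the sum $\sum_pr_ps_pm$ has only finitely many non-zero terms. The proof of Theorem \ref{main} now applies word for word.
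\end{proof}

\subsection{}
Suppose that $k$ has characteristic zero and that $q\in k$ is transcendental over $\mathbb{Q}$. Let $U_q$ be the quantized enveloping algebra of a symmetrizable Borcherds--Cartan matrix, with countable index set $I$ and finite multiplicities $m_i$. In the notation of \cite[Section 4.1]{M}, take $J=K=U^0$, and let $V_i$, $W_i$ be spanned by the generators $f'_{il}$, $e_{il}$ $(1\le l\le m_i)$, respectively. These generators form dual bases for $\tau_1$, so the assumptions of Subsection \ref{blocks} hold.

In this example $R$ and $S$ are given as the subalgebras of $U_q$ generated by $V$ and $W$, and one has to know that they are Nichols algebras. For this we quote, as Masuoka does, the theorem of Kang and Tanisaki \cite[Theorem 2.5]{KT}: the Killing form, a skew pairing of $U^{\le0}$ with $U^{\ge0}$ under which distinct degrees are orthogonal, is non-degenerate. A primitive element of degree at least two in $R$ or $S$ is orthogonal to every product of two elements of positive degree, and so it is zero. Thus Theorem \ref{infinite} contains \cite[Theorem 4.4]{M}.

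\begin{remark}
For infinite $I$ it is not enough to require that each vector be killed by some $S(n)$. Tan \cite[Section 3]{T} gives a module with this weaker property which is not semisimple.
\end{remark}

\end{document}
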